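\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\moins}{\smallsetminus}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\divi}{div}

\begin{document}
\title{A Torelli theorem for wild Hitchin systems}
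\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the holomorphic symplectic structure of a meromorphic Hitchin system for $\mathrm{GL}_n$ on the projective line, with arbitrary irregular singularities, determines its spectral data up to M\"obius transformations, twists, homotheties and Fourier transformations. We also treat base curves whose Jacobian has Picard number one.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
One integrable system often arises from meromorphic Higgs bundles in several ways, with different ranks and different poles. Boalch calls each of these a Lax representation, and he has posed the problem of classifying, up to isomorphism, the systems which admit one, together with their representations \cite[\S1]{Boa18}. On the projective line, new representations are obtained from a given one by M\"obius transformations, by rank one twists and by the Fourier transformation. These basic operations underlie the dualities of \cite{Har94,Boa12}, and Dou\c{c}ot uses them to define the ``weak representations'' of a nonabelian Hodge space \cite{Dou26}. In this article we prove that, for the groups $\mathrm{GL}_n$, there are no other isomorphisms to be found: if two Hitchin spaces on $\PP^1$ of positive dimension are isomorphic as holomorphic symplectic spaces, then their spectral data are related by basic operations and a rescaling of the Higgs field (Theorem \ref{th:main}). We only ask that the general spectral curves be irreducible. The poles may have any order and any ramification, and the residues need not be semisimple. The isomorphism is not assumed to be algebraic, nor to be compatible with the Hitchin maps.

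We encode the singularities by a blow-up of the compactified cotangent bundle, following Kontsevich and Soibelman \cite[\S8.3]{KS14}. The Fourier transformation then changes the ruling of this surface and leaves everything else in place, which suggests that the surface is the true invariant of the system. We recover it in three steps. The polarization of the Liouville tori is unique (Section \ref{sec:pol}), so that the classical Torelli theorem yields the spectral curves. The symplectic form tells how these curves sweep out a surface (Section \ref{sec:surface}). Finally, every birational transformation of the plane preserving $dx\wedge dy$ is a product of basic operations; this is proved in the appendix.

The method also applies in dimension at least four over a curve of positive genus, where only twists and rescalings remain (Theorem \ref{th:genus}). There we have to assume, either that the Jacobian of the curve has Picard number one, or that the isomorphism respects the polarizations. We do not consider isogenies, other structure groups, or isomorphisms which ignore the symplectic form.

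For Higgs fields which are holomorphic or have simple poles, Torelli theorems are proved in \cite{BG03,BGL16,Bar16}, without any assumption on the symplectic form. They recover the base curve and its marked points, which cannot be expected in the presence of the Fourier transformation. The closest result for irregular singularities is that of Nakamura and Rains \cite{NR19}: by examining the forty four-dimensional systems of Painlev\'e type, they show that the generic Liouville torus has a unique polarization, and hence determines the spectral curve. The idea of attaching a surface to an integrable system of Jacobians is due to Hurtubise \cite{Hur96}. The argument of Section \ref{sec:pol} is of a classical kind (compare \cite{CG92} for very ample linear systems). The appendix adapts the method of Noether and Castelnuovo. Its analogue for the form $dx\wedge dy/xy$ is a theorem of Blanc \cite{Bla13}, and it is related to the algorithm of Katz and Arinkin \cite{Ari10} and to Rains' study of rulings on anticanonical surfaces \cite{Rai13b}.

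\section{Meromorphic Hitchin systems}
\subsection{Setting and notation}
Let $X$ be a smooth connected complex projective curve of genus $h$. We denote by $\omega$ the canonical symplectic form of $T^*X$, so that $\omega=dx\wedge dy$ if $x$ is a local coordinate and covectors are written $y\,dx$. Let $P_X$ be the ruled surface obtained by adding to $T^*X$ a section at infinity $\Sigma$. On $P_X$ we have $\divi\omega=-2\Sigma$.

A \emph{Poisson model} is a smooth projective surface $Y$, with a birational map to $P_X$, on which $\omega$ has no zero. We then set $D_Y=-\divi\omega$. If a point $p\in Y$ is blown up, the exceptional curve appears in $-\divi\omega$ with coefficient $\mathrm{mult}_p(D_Y)-1$. The blow-up is therefore a Poisson model if and only if $p\in D_Y$. If $p\notin D_Y$, then $\omega$ vanishes along all exceptional curves of any sequence of blow-ups above $p$. A smooth projective surface birationally dominated by a Poisson model is a Poisson model. The following fact is known (compare \cite{Rai13a}).

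\begin{lemma}\label{lem:common}
Any two Poisson models $Y,Y'$ are dominated by a third one.
\end{lemma}

\begin{proof}
Resolve the map $Y\dashrightarrow Y'$ by blowing up its base points successively. Assume that some centre does not lie on the polar divisor, and consider the first such centre. Above it we find an exceptional curve on which no base point remains. This curve is not contracted in $Y'$ and $\omega$ vanishes along it, a contradiction.
\end{proof}

\subsection{Spectral data and Hitchin spaces}

\begin{definition}\label{def:datum}
A \emph{spectral datum} on $X$ is a pair $\cS=(S,L)$, where $S$ is a Poisson model dominating $P_X$ and $L$ is a line bundle on $S$, such that $|L|$ contains a reduced irreducible curve $C$ of arithmetic genus $g\geq1$ which is disjoint from $D:=D_S$. We call $g$ the \emph{genus} of $\cS$, and the degree $n$ of $C$ over $X$ its \emph{rank}. We identify $(S,L)$ with its pull-back to any Poisson model dominating $S$.
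\end{definition}

\begin{remark}\label{rem:dictionary}
Let $\Phi$ be a meromorphic Higgs field of rank $n$ on $X$ with irreducible characteristic polynomial, and let $C\subset P_X$ be its spectral curve. Blowing up a point of $C\cap D$ lowers $C\cdot D$. After finitely many steps $C$ is thus disjoint from $D$, and we get a spectral datum unless $C$ has arithmetic genus zero (a case in which the system reduces to a point). No assumption on the singularities of $\Phi$ is needed. The centres of the blow-ups and the multiplicities of $C$ record the polar parts of the Puiseux expansions of the eigenvalues of $\Phi$, residues included, and the parabolic type. This is the description of irregular Hitchin systems given in \cite[\S8.3]{KS14}. For the comparison with moduli spaces of parabolic Higgs bundles we refer to \cite{Sza17,DDP18,CDDNP,LL25}.
\end{remark}

\begin{lemma}\label{lem:base}
We have $h^0(S,L)=g+1$, and $|L|$ has no base point. The members of $|L|$ disjoint from $D$ form the complement $B$ of a hyperplane. The smooth ones are connected, and form a non-empty Zariski open subset $B^\sm\subset B$.
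\end{lemma}

\begin{proof}
Let $s$ be a section defining $C$. Since $K_S$ is trivial near $C$, the bundle $L_{|C}$ is the dualizing sheaf $K_C$. The section $s$ trivializes $L$ on the strict transform of $\Sigma$, and $H^1(S,\cO)\to H^1(\Sigma,\cO)$ is bijective. Hence $s:H^1(S,\cO)\to H^1(S,L)$ is injective, and we get an exact sequence
\begin{equation}\label{eq:exact}
0\longrightarrow\CC s\longrightarrow H^0(S,L)\longrightarrow H^0(C,K_C)\longrightarrow0.
\end{equation}
As $K_C$ is generated by its sections \cite[Th.\,1.6]{Har86}, so is $L$. The general member of $|L|$ is smooth by Bertini's theorem. It is connected because $h^0(\cO_C)=1$, and therefore all members are connected. The divisor $D$ is connected, as it is so on $P_X$ and remains so after each blow-up. Every section $s'$ of $L$ thus restricts on $D_{\mathrm{red}}$ to a constant multiple $\varepsilon(s')\,s$ of $s$, and $B$ is identified with the affine space $\varepsilon^{-1}(1)$.
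\end{proof}

We write $C_b$ for the curve defined by $b\in B$, and we consider
\[
\cC=\{(b,p)\in B^\sm\times S\mid p\in C_b\},\qquad\pi:\cC\to B^\sm,\qquad e:\cC\to S\moins D.
\]
The sequence \eqref{eq:exact} holds for each $C_b$ with $b\in B^\sm$. It shows that $T_bB=\ker\varepsilon$ maps isomorphically onto the space of sections of the normal bundle of $C_b$. These sections have no common zero, so $e$ is a submersion. Set $\tau=e^*\omega$. By contracting $\tau$ with any lift of a vector $u\in T_bB$ and restricting to $C_b$, we obtain an isomorphism
\[
\rho_b:T_bB\xrightarrow{\ \sim\ }H^0(C_b,K_{C_b}).
\]
In other words, $\rho$ is the image of $\tau$ in the exact sequence
\begin{equation}\label{eq:forms}
0\longrightarrow\pi^*\Omega^2_B\longrightarrow\Omega^2_{\cC}\longrightarrow\pi^*\Omega^1_B\otimes K_{\cC/B}\longrightarrow0.
\end{equation}

For each $d\in\ZZ$, the space $\Pic^d(\cC/B^\sm)$ carries the symplectic form $\Omega$ of moduli spaces of sheaves on a symplectic surface (\cite{Muk84}, \cite[\S8]{DM96}), which is that of the Hitchin system \cite{Bot95,Mar94,Hur96}. We use two of its properties. Firstly, it only depends on the form $\omega$ near the curves $C_b$, and it is linear in $\omega$. Secondly, the fibres are Lagrangian and, up to a universal normalization,
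\begin{equation}\label{eq:Serre}
\Omega(\tilde u,w)=\langle\rho_b(u),w\rangle,
\end{equation}
where $\tilde u$ lifts $u\in T_bB$, the vector $w\in H^1(C_b,\cO)$ is tangent to the fibre, and the bracket is Serre duality.

\begin{definition}\label{def:Hitchin}
A \emph{Hitchin space} for $\cS$ is a reduced irreducible complex space $M$ with a holomorphic map $\chi:M\to B$ and an identification of $\chi^{-1}(B^\sm)$ with $\Pic^d(\cC/B^\sm)$ over $B^\sm$, for some $d$. An \emph{isomorphism of ratio $c\in\CC^*$} between two Hitchin spaces is a biholomorphic map $\Psi:M\to M'$ such that $\Psi^*\Omega'=c\,\Omega$ wherever both sides are defined.
\end{definition}

Thus $\dim M=2g$. The definition covers $\Pic^d(\cC/B^\sm)$ itself, as well as its partial compactifications by semistable sheaves or parabolic Higgs bundles, whatever the weights. Objects attached to a second datum $\cS'$ on a curve $X'$ will always carry a prime.

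\subsection{Behaviour under the basic operations}

\begin{definition}\label{def:equiv}
An \emph{equivalence of ratio $c$} from $\cS$ to $\cS'$ is a birational map $\varphi:S\dashrightarrow S'$ such that $\varphi^*\omega'=c\,\omega$, and which sends some curve $C_b$ with $b\in B^\sm$ birationally onto some curve $C'_{b'}$ with $b'\in B'^{\,\sm}$.
\end{definition}

\begin{proposition}\label{prop:equiv}
An equivalence of ratio $c$ induces an affine isomorphism $B\to B'$ which sends $B^\sm$ onto $B'^{\,\sm}$ and, for each $d$, an isomorphism $\Pic^d(\cC/B^\sm)\to\Pic^d(\cC'/B'^{\,\sm})$ of ratio $c$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:common}, $\varphi$ is resolved by a Poisson model $W$. The morphisms from $W$ to $S$ and $S'$ are isomorphisms above $S\moins D$ and $S'\moins D'$. The common strict transform of $C_b$ and $C'_{b'}$ is therefore their total transform, so that $L$ and $L'$ have isomorphic pull-backs to $W$. Passing from $S$ or $S'$ to $W$ changes neither the linear system, nor the members disjoint from the polar divisor, nor a neighbourhood of these members.
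\end{proof}

Assume that $X=\PP^1$. The \emph{basic operations} are the following birational maps, which preserve $\omega=dx\wedge dy$:
\begin{itemize}
\item the \emph{M\"obius transformations} $(x,y)\mapsto(m(x),y/m'(x))$, with $m\in\mathrm{PGL}_2(\CC)$,
\item the \emph{twists} $(x,y)\mapsto(x,y+r(x))$, with $r\in\CC(x)$,
\item the \emph{Fourier transformation} $(x,y)\mapsto(y,-x)$.
\end{itemize}
The \emph{homothety} $(x,y)\mapsto(x,cy)$ multiplies $\omega$ by $c$. A twist replaces a Higgs field $\Phi$ with $\Phi+r(x)dx$, and a homothety replaces it with $c\Phi$; these two operations make sense on any curve $X$.

Any birational map $\varphi$ with $\varphi^*\omega=c\,\omega$ acts on spectral data. Indeed, choose a Poisson model $W$ dominating $S$ on which the composite with $\varphi$ is a morphism to $P_X$. Together with this morphism and the pull-back of $L$, it forms a datum $\varphi_*\cS$ of the same genus, and $\varphi$ is an equivalence from $\cS$ to $\varphi_*\cS$. The Fourier transformation changes in general the rank and the number of poles.

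\section{The polarization of the Liouville tori}\label{sec:pol}
In this section we assume $g\geq2$. We denote by $\theta$ the intersection form on $H_1(C_b,\ZZ)$, by $\theta_X$ that of $X$, and by $\nu:C_b\to X$ the projection. Let $B^\circ\subset B^\sm$ be the Zariski open subset of non-hyperelliptic curves if there are any, and set $B^\circ=B^\sm$ otherwise.

\begin{proposition}\label{prop:invariants}
Let $b\in B^\circ$, and let $\beta$ be a bilinear form on $H_1(C_b,\QQ)$ which is of Hodge type $(1,1)$ and invariant under $\pi_1(B^\sm,b)$. Then $\beta=a\theta+\nu^*\alpha$, where $a\in\QQ$ and $\alpha$ is a bilinear form of type $(1,1)$ on $H_1(X,\QQ)$.
\end{proposition}

\begin{proof}
Let $\cY$ be the fibre product of $\cC$ with itself over $B^\circ$. We regard $\beta$ as an invariant class in $H^2(C_b\times C_b,\QQ)$. By the global invariant cycle theorem \cite[Th.\,4.1.1]{Del71}, it is the restriction of a class on a smooth projective compactification of $\cY$. Polarizable Hodge structures being semisimple, this class can be chosen of type $(1,1)$. By the Lefschetz theorem, $\beta$ thus comes from $\Pic(\cY)\otimes\QQ$.

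Let $N\subset\cY$ be the union of the relative diagonal and, in the hyperelliptic case, of the graph of the hyperelliptic involution. A point $(b,p,q)$ lies outside $N$ if and only if $p$ and $q$ impose independent conditions on $H^0(C_b,K_{C_b})$. By \eqref{eq:exact}, this means that $\varepsilon$ and the evaluations at $p$ and $q$ are independent linear forms on $H^0(S,L)$. The latter condition defines an open subset $V$ of $(S\moins D)^2$. The triples $(b,p,q)\in B\times V$ with $p,q\in C_b$ form a Zariski locally trivial bundle over $V$, whose fibre is an affine space of dimension $g-2$, and $\cY\moins N$ is open in this bundle. It follows that $\Pic(\cY)$ is generated by the pull-back of $\Pic(S\times S)$ and by the components of $N$.

We now take K\"unneth components in $H^1(C_b)\otimes H^1(C_b)$. A component of $N$ gives $\pm\theta$. A line bundle on $S\times S$ gives a form $\nu^*\alpha$, because $H^1(S,\QQ)=H^1(X,\QQ)$.
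\end{proof}

\begin{corollary}\label{cor:pol}
Assume that $\Jac X$ has Picard number at most one, and let $b\in B^\circ$. Then $\theta$ is the only principal polarization of $\Jac C_b$ which is invariant under $\pi_1(B^\sm,b)$.
\end{corollary}

\begin{proof}
Write such a polarization as $\theta'=a\theta+\nu^*\alpha$. The form $\alpha$ is alternating, so $\alpha=t\theta_X$ with $t\in\QQ$. If $\nu_*$ is injective on $H_1(C_b,\QQ)$, then $\nu$ is an isomorphism, and $\theta'$ is a multiple of $\theta$, hence equal to $\theta$.

Otherwise, choose a primitive vector $v\in H_1(C_b,\ZZ)$ with $\nu_*v=0$. We have $\theta'(v,\cdot)=a\theta(v,\cdot)$, and both $\theta'(v,\cdot)$ and $\theta(v,\cdot)$ are primitive, so $a=\pm1$. Both forms polarize $\ker\nu_*$, hence $a=1$. This ends the proof if $h=0$. If $h\geq1$, the space $H_1(C_b,\QQ)$ is the direct sum of $\ker\nu_*$ and of the image of the transfer map, and this sum is orthogonal for both forms. On the second summand we have $\theta'=(1+tn)\theta$. Comparing determinants gives $(1+tn)^{2h}=1$, and positivity gives $t=0$.
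\end{proof}

\section{Reconstruction of the spectral surface}\label{sec:surface}
The result of this section is local on the Hitchin base, and holds for arbitrary curves $X$ and $X'$.

\begin{theorem}\label{th:local}
Let $\cS,\cS'$ be spectral data of genus $g\geq2$, and let $\psi:U\to U'$ be a biholomorphic map between non-empty open subsets of $B^\sm$ and $B'^{\,\sm}$. Let
\[
\Psi:\Pic^d(\cC_{|U}/U)\longrightarrow\Pic^{d'}(\cC'_{|U'}/U')
\]
be a biholomorphic map above $\psi$ which satisfies $\Psi^*\Omega'=c\,\Omega$ and respects the principal polarizations of the fibres. Then there is an equivalence of ratio $\pm c$ from $\cS$ to $\cS'$ which induces $\psi$ on a non-empty open subset of $U$.
\end{theorem}

\subsection{The spectral curves}

\begin{lemma}\label{lem:curves}
After shrinking $U$ to a ball, there exist a biholomorphic map $F:\cC_{|U}\to\cC'_{|U'}$ above $\psi$ and a constant $c_1=\pm c$ such that
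\begin{equation}\label{eq:rho}
F^*\rho'_{\psi(b)}(d\psi(u))=c_1\,\rho_b(u)\qquad(b\in U,\ u\in T_bB).
\end{equation}
\end{lemma}

\begin{proof}
A biholomorphic map between torsors under complex tori has a linear part. Hence $\Psi$ induces isomorphisms of principally polarized abelian varieties $A_b:\Jac C_b\to\Jac C'_{\psi(b)}$, whose action on homology is locally constant. By the Torelli theorem \cite[Th.\,12.1]{Mil86}, for each $b$ there is an isomorphism $f:C_b\to C'_{\psi(b)}$ with $f_*=\pm A_b$.

The isomorphisms between members of our two families are parametrized by a scheme which is finite over $B^\sm\times B'^{\,\sm}$ \cite[Th.\,1.11]{DM69}. Restrict it to the graph of $\psi$. The points $f$ with $f_*=\pm A_b$ form an open and closed subset, which is finite and surjective over $U$. It has therefore a holomorphic section over some ball. This gives $F$, with a constant sign.

By \eqref{eq:Serre}, the equality $\Psi^*\Omega'=c\,\Omega$ implies
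\[
\langle\rho'_{\psi(b)}(d\psi(u)),dA_b(w)\rangle=c\,\langle\rho_b(u),w\rangle\qquad(w\in H^1(C_b,\cO)).
\]
The differential of $f_*$ is the transpose of $f^*$ acting on holomorphic forms, whence \eqref{eq:rho}.
\end{proof}

\subsection{The symplectic form of the surface}

\begin{lemma}\label{lem:tau}
We have $F^*\tau'=c_1\tau$.
\end{lemma}

\begin{proof}
By \eqref{eq:forms} and \eqref{eq:rho}, the difference is a section of $\pi^*\Omega^2_B$. The fibres of $\pi$ being compact and connected, we can write $F^*\tau'=c_1\tau+\pi^*\eta$ for a holomorphic $2$-form $\eta$ on $U$.

Assume first that $g\geq3$. The forms $\tau$ and $\tau'$ come from surfaces, so their squares vanish. Hence
\[
2c_1\,\tau\wedge\pi^*\eta+\pi^*(\eta\wedge\eta)=0.
\]
Contract this identity with a vector $\xi$ tangent to $C_b$. We get $\lambda_\xi\wedge\eta_b=0$, where $\lambda_\xi\in T_b^*B$ is the linear form $u\mapsto\rho_b(u)(\xi)$. As $\rho_b$ is injective, the $\lambda_\xi$ span $T_b^*B$. In dimension at least three, a $2$-form whose product with every linear form vanishes is zero. Thus $\eta=0$.

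Assume now that $g=2$, and let $\iota$ be the hyperelliptic involution of $\cC$ over $B^\sm$. By \eqref{eq:exact}, the morphism $S\to\PP^2$ defined by $L$ restricts to the canonical map on each $C_b$, which is the inverse image of a line. It has therefore degree two, and its birational covering involution $j$ satisfies $j\circ e=e\circ\iota$. Writing $j^*\omega=k\omega$ for a rational function $k$, we find $\iota^*\tau=(k\circ e)\tau$. On the other hand $\iota^*\rho=-\rho$, so that $k=-1$ and $\iota^*\tau=-\tau$. The same holds for $\tau'$, and $F$ commutes with the hyperelliptic involutions. Hence $\pi^*\eta$ is both invariant and anti-invariant under $\iota$, and $\eta=0$.
\end{proof}

\subsection{Algebraization}

\begin{proof}[Proof of Theorem \ref{th:local}]
Since $e$ is a submersion and $\omega$ is non-degenerate on $S\moins D$, the kernel of $\tau$ is the tangent space to the fibres of $e$, and similarly for $\tau'$. By Lemma \ref{lem:tau}, $e'\circ F$ is locally constant on the fibres of $e$. In $\cC_{|U}$, such a fibre is the intersection of the ball $U$ with an affine hyperplane, hence is connected. There is thus a holomorphic map $\varphi:e(\cC_{|U})\to S'\moins D'$ with $\varphi\circ e=e'\circ F$. It satisfies $\varphi^*\omega'=c_1\omega$, so it is a local isomorphism, and it maps $C_b$ isomorphically onto $C'_{\psi(b)}$ for each $b\in U$. It remains to extend $\varphi$ to a birational map.

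Fix $b_0\in U$ and set $C=C_{b_0}$, $C'=C'_{\psi(b_0)}$. Being injective on $C$, the map $\varphi$ is an isomorphism from a connected neighbourhood $N$ of $C$ onto a neighbourhood $N'$ of $C'$. In particular $\varphi^*L'\simeq L$ on $N$.

A holomorphic function on $N$ is constant. Indeed, it is constant on each $C_b$ for $b$ near $b_0$, these curves meet $C$ because $C^2=2g-2>0$, and they cover an open set. Restricting sections to $C$, we deduce that
\[
h^0(N,L)\leq1+h^0(C,K_C)=g+1.
\]
So the restriction map $H^0(S,L)\to H^0(N,L)$ is bijective, and the same holds for $L'$. Therefore $\varphi^*$ identifies $H^0(S',L')$ with $H^0(S,L)$. Through this identification, $L$ and $L'$ define morphisms $\kappa:S\to\PP^g$ and $\kappa':S'\to\PP^g$ such that $\kappa'\circ\varphi=\kappa$ on $N$. Both are generically finite onto their image, as $L^2=L'^2>0$.

Let $\Gamma\subset S\times S'$ be the Zariski closure of the graph of $\varphi_{|N}$. It is irreducible, it dominates $S$ and $S'$, and it is contained in $S\times_{\PP^g}S'$. It is thus a surface, whose image in $\PP^g$ has dimension two. By Bertini's theorem \cite[Th.\,6.3]{Jou83}, the inverse image in $\Gamma$ of a general hyperplane is an irreducible curve. For general $b$ near $b_0$, this curve is the inverse image of $C_b$, and also that of $C'_{\psi(b)}$. It contains the graph of $\varphi:C_b\to C'_{\psi(b)}$, which is a compact curve, so it is equal to this graph. Both projections of $\Gamma$ have therefore degree one. Hence $\varphi$ extends to a birational map, which is the required equivalence.
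\end{proof}

\section{Classification of the Lax representations}\label{sec:main}
\subsection{The projective line}

\begin{theorem}\label{th:main}
Let $\cS$ and $\cS'$ be spectral data on $\PP^1$, of arbitrary ranks. The following are equivalent.
\begin{enumerate}
\item\label{it:1} Some Hitchin space for $\cS$ is isomorphic to some Hitchin space for $\cS'$.
\item\label{it:2} There is an equivalence from $\cS$ to $\cS'$.
\item\label{it:3} The datum $\cS'$ is obtained from $\cS$ by a homothety followed by finitely many M\"obius transformations, twists and Fourier transformations.
\end{enumerate}
More precisely, any isomorphism $\Psi:M\to M'$ of ratio $c$ satisfies $\chi'\circ\Psi=\psi\circ\chi$, where $\psi:B\to B'$ is the affine isomorphism induced by a sequence as in \eqref{it:3} whose homothety has ratio $\pm c$.
\end{theorem}

We begin with two lemmas, the first of which holds for any $X$ and $X'$.

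\begin{lemma}\label{lem:fibres}
Let $\Psi:M\to M'$ be an isomorphism of Hitchin spaces. Then $g=g'$, and there is a holomorphic map $\psi:B^\sm\to B'$ with $\chi'\circ\Psi=\psi\circ\chi$ above $B^\sm$. The set $U=\psi^{-1}(B'^{\,\sm})$ is the complement of a proper analytic subset of $B^\sm$. The map $\psi$ is an open embedding on $U$, and $\Psi$ maps $\chi^{-1}(U)$ onto $\chi'^{-1}(\psi(U))$.
\end{lemma}

\begin{proof}
The equality $g=g'$ is that of the dimensions. For $b\in B^\sm$, the map $\chi'\circ\Psi$ is constant on the torus $\chi^{-1}(b)$, since $B'$ is an affine space. This defines $\psi$. The set $U$ is not empty because $\chi'^{-1}(B'^{\,\sm})$ is dense in $M'$. For $b\in U$, the map $\Psi$ embeds $\chi^{-1}(b)$ in a torus of the same dimension, hence onto it. So $\psi$ is injective on $U$, and is an open embedding.
\end{proof}

\begin{lemma}\label{lem:section}
If $X=\PP^1$ and $g=1$, the genus one fibration $S\to\PP^1$ defined by $|L|$ has a section.
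\end{lemma}

\begin{proof}
Contracting exceptional curves in the fibres, we get a relatively minimal rational elliptic surface $S_0$, which is a Poisson model. If $f$ is a fibre and $m_iF_i$ are the multiple fibres, the canonical bundle formula reads $K_{S_0}\sim-f+\sum(m_i-1)F_i$, and each $F_i$ is a reduced curve with at most nodes \cite[\S\S V.7, V.12]{BHPV}. As $-K_{S_0}$ is effective and non-zero, there is at most one multiple fibre. If there is one, then $F_1$ is the only member of $|-K_{S_0}|$, so that $D_{S_0}$ is reduced with at most nodes. This property is preserved by blowing up points of the polar divisor, whereas $\Sigma$ has multiplicity two in $D_S$. Hence there is no multiple fibre, $-K_{S_0}\sim f$, and any $(-1)$-curve of $S_0$ is a section.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
The implication \eqref{it:3}$\Rightarrow$\eqref{it:2} is clear, and \eqref{it:2}$\Rightarrow$\eqref{it:1} is Proposition \ref{prop:equiv}. By Theorem \ref{th:generation}, an equivalence of ratio $c_1$ is the homothety of ratio $c_1$ followed by a product of basic operations. This gives \eqref{it:2}$\Rightarrow$\eqref{it:3}.

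Let now $\Psi$ be an isomorphism of ratio $c$, and let $\psi$ and $U$ be as in Lemma \ref{lem:fibres}. It is enough to find an equivalence of ratio $\pm c$ which induces $\psi$ on a non-empty open subset of $U$. The equality $\chi'\circ\Psi=\psi\circ\chi$ will then hold on $M$ by analytic continuation.

Assume that $g\geq2$. Pulling back by $\Psi$ the polarizations of the fibres of $\chi'$, we get a flat family of principal polarizations of the $\Jac C_b$, $b\in U$. The set $U$ is connected, and $\pi_1(U)\to\pi_1(B^\sm)$ is onto. By Corollary \ref{cor:pol}, this family is equal to $\theta$ at the points of $U\cap B^\circ$, hence on $U$. We conclude with Theorem \ref{th:local}.

Assume that $g=1$. The map $\psi$ is open and is injective on a dense open subset, so it is injective on $B^\sm$, which is the complement of a finite set in $\PP^1$. It is therefore a homography, and $U$ is Zariski open. By Lemma \ref{lem:section}, we can identify $\cC$ and $\cC'$ with their relative Jacobians. The linear parts of $\Psi$ on the fibres then give a biholomorphic map $F:\cC_{|U}\to\cC'_{|\psi(U)}$ which respects the origins. The scheme of isomorphisms between these two families of elliptic curves is finite and \'etale over a non-empty Zariski open subset of $U$. The holomorphic section $F$ is a connected component of it, so $F$ is algebraic. By \eqref{eq:Serre}, the relation \eqref{eq:rho} holds with $c_1=c$. Since $\Omega^2_B=0$, it means that $F^*\tau'=c\,\tau$. Finally $e$ and $e'$ are birational, because $|L|$ and $|L'|$ are pencils. Thus $e'\circ F\circ e^{-1}$ is the required equivalence.
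\end{proof}

\subsection{Recovering the rank and the poles}
When the total order of the poles is large enough, the theorem takes the form of a classical Torelli statement.

\begin{corollary}\label{cor:minimal}
Let $Z$ be an effective divisor of degree $k\geq5$ on $\PP^1$. Let $\cS$ be the spectral datum of a Higgs field of rank $n\geq2$ with polar divisor $Z$, whose leading coefficient at each pole has distinct eigenvalues. Let $\cS'$ be a datum on $\PP^1$ of rank $n'<n(k-2)/2$. If a Hitchin space for $\cS'$ is isomorphic to one for $\cS$, then $n'=n$, and $\cS'$ is obtained from $\cS$ by a homothety, a twist and a M\"obius transformation.
\end{corollary}

\begin{proof}
The compactification $Y\simeq\FF_{k-2}$ of the total space of $K_{\PP^1}(Z)$ is a Poisson model. Its polar divisor is the sum of $2\Sigma$ and of the pull-back of $Z$. If $f$ denotes the class of a fibre, we have $K_Y\equiv-2\Sigma-kf$. The spectral curve $C\subset Y$ has class $n(\Sigma+(k-2)f)$. It does not meet $\Sigma$ and is smooth above $Z$.

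By Theorem \ref{th:main}, there is a Poisson model $W$ dominating $Y$, $S$ and $S'$, on which $L$ and $L'$ agree. Let $E_i$ be the total exceptional divisors of $W\to Y$, and let $m_i\in\{0,1\}$ be the multiplicities of $C$ at the centres. On $W$ we have
\[
K_W+\tfrac2nL\equiv(k-4)f+\sum_i\Bigl(1-\frac{2m_i}n\Bigr)E_i.
\]
The class $f'$ of the ruling of $\cS'$ is nef and satisfies $K_W\cdot f'=-2$. Hence $-2+2n'/n\geq(k-4)\,f\cdot f'$, and our assumption forces $f\cdot f'=0$. The equivalence thus respects the rulings. After a homothety and a M\"obius transformation it has the form $(x,y)\mapsto(x,\tilde y)$ with $dx\wedge d\tilde y=dx\wedge dy$, so it is a twist.
\end{proof}

\begin{example}
For $k=4$, data of the same rank need not be related in this way. Let $\Phi=(A_1x+A_0)\,dx$, where $A_1$ has distinct non-zero eigenvalues $c_1,\dots,c_n$, with $n\geq3$, and $A_0$ is general. The spectral curve is a plane curve of degree $n$ with asymptotic slopes $c_i$. Its Fourier transform is a curve of the same kind, with slopes $-1/c_i$. On such data, homotheties, twists and M\"obius transformations can only change the set of slopes by an affine substitution. For general $c_i$, they do not relate the two data.
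\end{example}

\subsection{Curves of positive genus}

\begin{theorem}\label{th:genus}
Let $\cS,\cS'$ be spectral data on curves $X,X'$, and let $\Psi:M\to M'$ be an isomorphism between Hitchin spaces of dimension at least four. Assume either that $\Jac X$ has Picard number at most one, or that $\Psi$ respects the principal polarizations of the general fibres. Then $X\simeq X'$. If $X$ has positive genus, then $\cS'$ is obtained from $\cS$ by an isomorphism $X\to X'$, a homothety and a twist by a meromorphic $1$-form. In particular both data have the same rank.
\end{theorem}

\begin{proof}
Lemma \ref{lem:fibres}, Corollary \ref{cor:pol} and Theorem \ref{th:local} give an equivalence $\varphi$, as in the proof of Theorem \ref{th:main}. The surfaces $S$ and $S'$ have the same irregularity, so $X$ and $X'$ have the same genus. If this genus is positive, all rational curves of $S$ and $S'$ lie in fibres, and $\varphi$ lies above an isomorphism $X\to X'$. After using this isomorphism and a homothety, we may assume that $\varphi$ preserves $\omega$ and lies above the identity. It is then a translation along the fibres of $T^*X$, that is, a twist.
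\end{proof}

\begin{remark}
The condition on $\Jac X$ holds in genus zero and one, and for a very general curve of any genus. In particular, a Hitchin space on $\PP^1$ of dimension at least four has no Lax representation of the kind considered here over a curve of positive genus. Some assumption is needed in rank one, where the Hitchin space is $T^*\Jac X$, since different curves may have isomorphic unpolarized Jacobians. We do not know whether it is needed in higher rank.
\end{remark}

\setcounter{section}{1}
\setcounter{theorem}{0}
\setcounter{equation}{0}
\renewcommand{\thesection}{\Alph{section}}
\section*{Appendix. Birational transformations preserving \texorpdfstring{$dx\wedge dy$}{the area form}}

\begin{theorem}\label{th:generation}
The group of birational transformations of $\CC^2$ which preserve $\omega=dx\wedge dy$ is generated by the M\"obius transformations, the twists and the Fourier transformation.
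\end{theorem}

\subsubsection*{Cotangent rulings}
Set $K=\CC(x,y)$. A \emph{canonical pair} is a pair $(u,v)$ with $K=\CC(u,v)$ and $\omega=du\wedge dv$. We have to show that any two canonical pairs are related by basic operations.

A \emph{ruling} is a subfield $R=\CC(u)$ over which $K$ is purely transcendental of degree one, that is, a pencil of rational curves. We call it \emph{cotangent} if $u$ belongs to a canonical pair $(u,v)$. This means that the $1$-form $\omega/du$ on the generic fibre has a double pole at one point and no other zero or pole. On a Poisson model $Y$ where $R$ has no base point, a general member has intersection number $2$ with $D_Y$. Hence $R$ is cotangent if and only if this member meets only components of multiplicity two of $D_Y$.

Two canonical pairs defining the same ruling differ by a M\"obius transformation and a twist. We can thus say that two cotangent rulings are \emph{connected} if their canonical pairs are related by basic operations. We denote by $R\cdot R'$ the intersection number of general members of two rulings, computed on a surface where they have no base point. It vanishes only if $R=R'$. Theorem \ref{th:generation} follows from the next two lemmas, by induction on $R\cdot R'$.

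\begin{lemma}\label{lem:adjacent}
Two cotangent rulings with $R\cdot R'=1$ are connected.
\end{lemma}

\begin{proof}
Write $R=\CC(u)$ and $R'=\CC(w)$, so that $K=\CC(u,w)$. On $\PP^1_u\times\PP^1_w$ we have
\[
\divi\omega=-2\Gamma+V=-2\Gamma'+V',
\]
where $\Gamma$ is a section of $u$ and $V$ is supported on fibres of $u$, and similarly for $\Gamma'$, $V'$ and $w$.

If $\Gamma$ is a fibre of $w$, then $V=-2\Gamma'$. After homographies of $u$ and $w$ we get $\omega=du\wedge dw$, and the Fourier transformation connects $R$ to $R'$.

Otherwise $\Gamma=\Gamma'$ and $V=V'=0$. We may then assume that $\Gamma$ is the diagonal, so that $\omega=\lambda\,du\wedge dw/(u-w)^2$ with $\lambda\in\CC^*$. Set $v=\lambda/(u-w)$. The pair $(u,v)$ is canonical and $w=u-\lambda/v$. A Fourier transformation, a twist and a second Fourier transformation take it successively to $(v,-u)$, $(v,-w)$ and $(-w,-v)$.
\end{proof}

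\begin{lemma}\label{lem:descent}
Let $R,R'$ be cotangent rulings with $n:=R\cdot R'\geq2$. There is a cotangent ruling $R''$ such that $R\cdot R''=1$ and $R''\cdot R'<n$.
\end{lemma}

\subsubsection*{Two inequalities}
Before proving Lemma \ref{lem:descent}, we examine the base points of $R'$ on a Poisson model $Y$. Let $W\to Y$ be obtained by blowing them up successively. Each centre lies on the polar divisor. Otherwise, as in Lemma \ref{lem:common}, $\omega$ would vanish along an exceptional curve which is horizontal for $R'$, and this is impossible for a cotangent ruling. So $W$ is a Poisson model. A general member of $R'$ meets $D_W$ transversally at a single point, which lies on a component of multiplicity two.

Let $C\subset Y$ be a general member of $R'$, and let $m_j$ be its multiplicities at the base points, proper or infinitely near. Then $C^2=\sum m_j^2$. Blowing up the $j$th base point lowers the intersection with the polar divisor by $m_j$. For $p\in C\cap D_Y$ we therefore have
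\[
(C\cdot D_Y)_p=\delta_p+\sum_{j\text{ above }p}m_j,
\]
where $\delta_p=2$ for the image of the point found above, and $\delta_p=0$ for the other points. Assume that all proper base points have multiplicity at most $n/2$. The same then holds for the infinitely near ones, and
\begin{equation}\label{eq:Noether1}
C^2<\frac n2\,C\cdot D_Y.
\end{equation}

We need a refinement. Write $D_Y=\sum d_iD_i$ with $D_i$ irreducible. Set $\mu_i=n/2$ if $d_i=2$. If $d_i\neq2$, let $\mu_i$ be the largest multiplicity of a base point on $D_i$, or $0$ if there is none. For $p\in C\cap D_Y$, let $\mu(p)$ be the minimum of the $\mu_i$ with $p\in D_i$. If $p$ is a base point, then $\mu(p)\geq m_j$ for all $j$ above $p$. If not, then $p$ lies only on a double component, and $\mu(p)=n/2$. In both cases $\mu(p)>0$, whence
\begin{equation}\label{eq:Noether2}
C^2\leq\sum_p\mu(p)\bigl((C\cdot D_Y)_p-\delta_p\bigr)<\sum_id_i\,\mu_i\,(C\cdot D_i).
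\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:descent}]
A canonical pair for $R$ gives a Poisson model $Y$ which is a Hirzebruch surface ruled by $R$. If a proper base point of $R'$ has multiplicity $m>n/2$, we perform the elementary transformation at this point. The new surface is again a Poisson model, and $C^2$ decreases by $n(2m-n)$. As $C^2\geq0$, we reach a model $Y\simeq\FF_a$ on which all multiplicities are at most $n/2$.

Let $f$ be a fibre, let $\sigma$ be a section with $\sigma^2=-a$, and set $t=C\cdot\sigma\geq0$. We have $C^2=an^2+2nt$ and $C\cdot D_Y=2t+(a+2)n$. Then \eqref{eq:Noether1} gives $t<(2-a)n/2$, so that $a\in\{0,1\}$. Since $R$ is cotangent, $D_Y$ is the sum of twice a section $\Gamma$ and of fibres.

\smallskip
\emph{The case $a=0$.} Here $t<n$ and $D_Y\equiv2\sigma+2f$. If $\Gamma\equiv\sigma+f$, or if $D_Y=2\Gamma+2F$ for a fibre $F$, the second ruling $|\sigma|$ is cotangent, and we take it for $R''$.

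There remains the case $D_Y=2\Gamma+F_1+F_2$, with $\Gamma\equiv\sigma$ and two distinct fibres $F_1,F_2$. Each $F_i$ contains a base point, since it meets $C$ and has multiplicity one. Choose such a point $p_i\in F_i$ of maximal multiplicity $\mu_i$. Inequality \eqref{eq:Noether2} reads $2nt<nt+(\mu_1+\mu_2)n$, that is, $\mu_1+\mu_2>t$. In particular $p_1$ and $p_2$ do not lie on the same member of $|\sigma|$. The curves of class $\sigma+f$ through $p_1$ and $p_2$ then form a ruling $R''$, with
\[
R''\cdot R=1,\qquad R''\cdot R'=n+t-\mu_1-\mu_2<n.
\]
On the blow-up of $p_1$ and $p_2$, its general member misses the strict transforms of $F_1$ and $F_2$. The other components of the polar divisor are $\Gamma$ and the exceptional curves of those $p_i$ which lie on $\Gamma$. They all have multiplicity two, so $R''$ is cotangent.

\smallskip
\emph{The case $a=1$.} Here $t<n/2$. Contract $\sigma$ to a point $o\in\PP^2$. The ruling $R$ becomes the pencil of lines through $o$. The curve $C$ has degree $d=n+t$ and multiplicity $t$ at $o$, so all multiplicities are still at most $n/2$. On $\FF_1$ we have either $\Gamma=\sigma$ or $\Gamma\equiv\sigma+f$. Accordingly, the polar divisor on $\PP^2$ consists either of three lines through $o$, counted with multiplicities, or of a double line and a line through $o$.

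Inequality \eqref{eq:Noether2} on $\PP^2$ gives
\[
\sum_id_i\mu_i>d=n+t.
\]
As $\sum d_i=3$ and $\mu_i\leq n/2$, we have $\mu_i>t$ for every $i$. Each line $D_i$ with $d_i\neq2$ thus contains a base point $p_i\neq o$ of multiplicity $\mu_i$.

If the polar divisor is $3D_1$ or $D_1+2D_2$, let $R''$ be the pencil of lines through $p_1$. Then $R''\cdot R=1$ and $R''\cdot R'=d-\mu_1<n$. On the blow-up of $p_1$, a general member misses the strict transform of $D_1$, and all other components of the polar divisor have multiplicity two. So $R''$ is cotangent.

Otherwise the polar divisor consists of three distinct lines through $o$. The points $p_1,p_2,p_3$ are not collinear, because $\mu_1+\mu_2+\mu_3>d$. Hence no three of $o,p_1,p_2,p_3$ are collinear. Let $R''$ be the pencil of conics through these four points. Then
\[
R''\cdot R=1,\qquad R''\cdot R'=2d-t-(\mu_1+\mu_2+\mu_3)<d-t=n.
\]
On the blow-up of the four points, a general member misses the strict transforms of the three lines. The only other component of the polar divisor is the exceptional curve of $o$, which has multiplicity two. So $R''$ is cotangent.
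\end{proof}

\end{document}
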